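# The trace formula for the local $\mathbb A^1$-degree via Euclid's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brazelton, Burklund, McKean, Montoro and Opie proved that the local $\mathbb A^1$-degree at an isolated zero with separable residue field is the trace of the local degree over that field. We give a short proof over an arbitrary field, using Nisnevich excision, explicit polynomial homotopies and division with remainder. It does not use homotopy purity, motivic duality, any theorem about motivic transfers, or the known case of a simple zero.

## 1. Introduction

Let $\mathrm{GW}(k)$ be the Grothendieck–Witt group of nondegenerate symmetric bilinear forms over a field $k$. It is generated by the rank one forms $\langle a\rangle$, $a\in k^\times$. For $L/k$ finite and separable, composing forms with the field trace defines $\mathrm{Tr}_{L/k}\colon \mathrm{GW}(L)\to\mathrm{GW}(k)$.

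**Theorem** ([BBMMO]). *Let $k$ be any field, and let $p$ be an isolated zero of $f\colon\mathbb A^n_k\to\mathbb A^n_k$ whose residue field $L=k(p)$ is finite and separable over $k$. Let $\tilde p\in\mathbb A^n_L$ be the canonical $L$-rational point above $p$, and let $f_L$ be the base change of $f$. Then*
$$\deg_p f=\mathrm{Tr}_{L/k}\bigl(\deg_{\tilde p}f_L\bigr)\quad\text{in }\mathrm{GW}(k).$$

### Previous proofs

The proof in [BBMMO] uses homotopy purity and the six-functor formalism for $\rho\colon\operatorname{Spec}L\to\operatorname{Spec}k$, including the equivalence $\rho_\sharp\simeq\rho_*$. It also imports two substantial results:

1. The collapse map at $p$ is a suspension of the unit $\mathbf 1\to\rho_*\rho^*\mathbf 1$. This is due to Hoyois [H, Lemma 5.5] and Kass–Wickelgren [KW1, Lemma 13].
2. The resulting categorical transfer equals $\mathrm{Tr}_{L/k}$. This is due to Hoyois [H, §5], by comparison with Morel's geometric transfers.

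Kass and Wickelgren had used the same results to treat simple zeros [KW1, Proposition 15].

Later approaches prove more in other directions, but have extra hypotheses:

- In characteristic not $2$, Bachmann–Wickelgren [BW] and Brazelton–McKean–Pauli [BMP] identify the local degree with the Scheja–Storch form, using Hermitian $K$-theory. The theorem then follows from the algebraic trace formula of [KW2].
- For $n=1$, Brazelton–McKean [BM] extend the theorem to inseparable points.
- For infinite perfect fields of characteristic not $2$, Ormsby [O] recomputes the endomorphisms of the motivic sphere and obtains the formula for simple zeros. He uses the framed recognition theorem, Scheja–Storch duality, and theorems of Harder and Cazanave.

### What is new

The contribution is a proof of the full theorem that needs none of these results. It has two steps.

First, excision gives $\deg_pf=\tau(\deg_{\tilde p}f_L)$ for *some* homomorphism $\tau$ independent of $f$. We never identify the maps from which $\tau$ is built. This removes purity, the equivalence $\rho_\sharp\simeq\rho_*$, and (1).

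Second, we determine $\tau$ by testing it on maps made from two coprime polynomials in one variable. Their local degrees obey rules like those of the Jacobi symbol, so Euclid's algorithm computes them. This replaces (2).

The argument covers finite fields, imperfect fields and characteristic $2$.

Several ingredients have precedents. The commutative square in §3 is also the starting point of [BBMMO]. Homotopies like those in §2 are standard for framed correspondences [N]. Hoyois also compares transfers through a reciprocity law [H, §5]. Computing a transfer by reciprocity and Euclid's algorithm is an idea of Rosset and Tate for $K_2$ [RT]. Cazanave [C] uses continued fractions and the classical Bézout form, of which our form $R$ is a version, to study rational functions.

## 2. The local degree

We work in the stable motivic homotopy category $\mathcal{SH}(k)$, which is additive, and omit $\Sigma^\infty$. Fix $n\ge1$ and put $S=\mathbb P^n/\mathbb P^{n-1}$. Besides $\mathbb A^1$-invariance, we use three foundational facts.

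**(E) Excision** [MV, §3, Lemma 1.6]. Let $\varphi\colon V\to U$ be an étale map of smooth $k$-schemes. Let $Z\subset U$ be a reduced closed subscheme such that $\varphi^{-1}Z\to Z$ is an isomorphism. Then $V/(V\smallsetminus\varphi^{-1}Z)\to U/(U\smallsetminus Z)$ is an isomorphism of pointed Nisnevich sheaves.

**(F) Forgetting the base** (see [H, §2]). If $L/k$ is finite and separable, regarding smooth $L$-schemes as smooth $k$-schemes induces a functor $\rho_\sharp\colon\mathcal{SH}(L)\to\mathcal{SH}(k)$. It is left adjoint to base change, hence additive. It sends quotients $X/U$, and maps induced by maps of pairs, to the same quotients and maps formed over $k$.

**(M) Morel's isomorphism** ([M]; see [H, §1] for arbitrary fields). There is a ring isomorphism $\mathrm{GW}(k)\cong\operatorname{End}(\mathbf 1_k)=\operatorname{End}(S)$. It sends $\langle a\rangle$ to the stable class of multiplication by $a$ on $\mathbb A^1/(\mathbb A^1\smallsetminus0)$.

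Fact (M) is already needed to state the theorem. We use it for $k$ and $L$ separately, and assume no compatibility between the two isomorphisms.

For a finite set $Z$ of closed points of $\mathbb A^n=\mathbb P^n\smallsetminus\mathbb P^{n-1}$, let
$$\gamma_Z\colon S\longrightarrow T_Z:=\mathbb P^n/(\mathbb P^n\smallsetminus Z)$$
be the collapse map. By (E), $T_Z=U/(U\smallsetminus Z)$ for every open $U\supset Z$. If $q$ is a rational point, then $\mathbb P^n\smallsetminus q$ is a line bundle with zero section $\mathbb P^{n-1}$, so $\gamma_q$ is invertible.

Suppose $Z$ consists of isolated zeros of $f$. Choose an open $U\subset\mathbb A^n$ with $U\cap f^{-1}(0)=Z$. Then $f$ induces a map $f_Z\colon T_Z\to T_0$, independent of $U$. Define
$$\deg_Zf=\gamma_0^{-1}\circ f_Z\circ\gamma_Z\in\operatorname{End}(S)=\mathrm{GW}(k).$$
For $Z=\{p\}$ this is the local $\mathbb A^1$-degree of [KW1, BBMMO]. For $Z=\varnothing$ it is $0$.

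**Lemma 1.**

(a) *We have $\deg_{Z\sqcup Z'}f=\deg_Zf+\deg_{Z'}f$.*

(b) *Let $H\colon\mathbb A^n\times\mathbb A^1\to\mathbb A^n$ be a morphism. Let $W$ be open and closed in $H^{-1}(0)$ and finite over $\mathbb A^1$. Then $\deg_{W_0}H_0=\deg_{W_1}H_1$, where subscripts denote fibres over $0,1\in\mathbb A^1$.*

(c) *If $q$ is a rational zero of $f$ with Jacobian determinant $J\neq0$, then $\deg_qf=\langle J\rangle$.*

*Proof.* (a) Choose $U$ with $U\cap f^{-1}(0)=Z\sqcup Z'$. Excision for $(U\smallsetminus Z')\sqcup(U\smallsetminus Z)\to U$ gives $T_{Z\sqcup Z'}=T_Z\vee T_{Z'}$. In this direct sum, the collapse map has components $\gamma_Z,\gamma_{Z'}$, and $f_{Z\sqcup Z'}$ has components $f_Z,f_{Z'}$.

(b) Since $W$ is finite over $\mathbb A^1$, it is closed in $P=\mathbb P^n\times\mathbb A^1$. It misses $\mathbb P^{n-1}\times\mathbb A^1$. Choose an open $U\subset\mathbb A^n\times\mathbb A^1$ with $U\cap H^{-1}(0)=W$. The required homotopy is
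$$S\wedge\mathbb A^1_+\longrightarrow P/(P\smallsetminus W)= U/(U\smallsetminus W)\xrightarrow{\ H\ }T_0 .$$

(c) We apply (b) three times, with parameter $s$. The homotopy $f(x+sq)$, with $W=\{x=(1-s)q\}$, reduces us to $q=0$.

Write $f(x)=A(x)x$ for a polynomial matrix $A$, so that $\det A(0)=J$. The homotopy $A(sx)x$, with $W=\{x=0\}$, replaces $f$ by the linear map $A(0)$. Here $W$ is open in the zero set because it is the part where $\det A(sx)\ne0$.

Finally, $A(0)$ is a product of elementary matrices and $\operatorname{diag}(J,1,\dots,1)$. Multiplying the off-diagonal entries of the elementary factors by $s$ joins $A(0)$ to this diagonal matrix, whose degree is $\langle J\rangle$ by (M). ∎

From now on, fix a closed point $p\in\mathbb A^n_k$ with $L=k(p)$ separable over $k$.

## 3. One homomorphism works for all $f$

**Proposition 2.** *There is a group homomorphism $\tau\colon\mathrm{GW}(L)\to\mathrm{GW}(k)$ such that $\deg_pf=\tau(\deg_{\tilde p}f_L)$ for every $f$ with an isolated zero at $p$.*

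*Proof.* A superscript $L$ marks constructions made over $L$. The projection $\pi\colon\mathbb A^n_L\to\mathbb A^n_k$ induces a map $\varepsilon\colon\rho_\sharp T^L_0\to T_0$.

Let $V$ be $\mathbb A^n_L$ with the finitely many points of $\pi^{-1}(p)\smallsetminus\tilde p$ removed. The map $\pi$ is étale, and it identifies the residue fields of $\tilde p$ and $p$. By (E), $\pi|_V$ therefore induces an isomorphism $\iota\colon\rho_\sharp T^L_{\tilde p}\to T_p$. Neither $\varepsilon$ nor $\iota$ depends on $f$.

Given $f$, choose $U$ with $U\cap f^{-1}(0)=\{p\}$. The only zero of $f_L$ on $V\cap\pi^{-1}U$ is $\tilde p$. The identity $f\circ\pi=\pi\circ f_L$ on this open set gives
$$f_p\circ\iota=\varepsilon\circ\rho_\sharp\bigl((f_L)_{\tilde p}\bigr).$$
Put $\alpha=\deg_{\tilde p}f_L$. As $\tilde p$ is rational, $(f_L)_{\tilde p}=\gamma^L_0\circ\alpha\circ(\gamma^L_{\tilde p})^{-1}$. Hence
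$$\deg_pf=\gamma_0^{-1}\circ\varepsilon\circ\rho_\sharp\bigl(\gamma^L_0\circ\alpha\circ(\gamma^L_{\tilde p})^{-1}\bigr)\circ\iota^{-1}\circ\gamma_p .$$
The right side makes sense for every $\alpha\in\mathrm{GW}(L)$ and is additive in $\alpha$. Call it $\tau(\alpha)$. ∎

## 4. Euclid's algorithm

We first put $p$ on a coordinate line, by a variant of the primitive element theorem.

**Lemma 3.** *There is a polynomial automorphism $y=(y_1,\dots,y_n)$ of $\mathbb A^n_k$, with Jacobian determinant $1$, such that $y(\tilde p)=(\theta,0,\dots,0)$ and $L=k(\theta)$.*

*Proof.* Write $\tilde p=(a_1,\dots,a_n)$ and $K=k[a_2,\dots,a_n]$. We claim that $\theta=a_1+b$ generates $L$ for some $b\in K$.

For each of the finitely many fields $k\subset M\subsetneq L$, let $B_M=\{b\in K: a_1+b\in M\}$. If $B_M$ is nonempty, it is a coset of $K\cap M$ and $KM=L$, so $K\cap M\neq K$. If $k$ is infinite, finitely many proper affine subspaces cannot cover $K$. If $k$ has $Q$ elements, then $[K:K\cap M]=[L:M]$ determines $M$. The nonempty $B_M$ thus have distinct dimensions less than $d=[K:k]$, and cover at most $1+Q+\dots+Q^{d-1}<Q^d$ elements. This proves the claim.

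Write $b=h_1(a_2,\dots,a_n)$ and $a_i=h_i(\theta)$ for $i\geq2$, with polynomials $h_i$ over $k$. Put $y_1=x_1+h_1(x_2,\dots,x_n)$ and $y_i=x_i-h_i(y_1)$ for $i\ge2$. This is a composite of two shears. ∎

The $y_i$ serve only to write down test maps. Local degrees are still taken in the original coordinates. For nonzero $F\in k[t]$, define
$$\widehat F=(F(y_1),y_2,\dots,y_n)\colon\mathbb A^n_k\to\mathbb A^n_k .$$
Its Jacobian determinant is $F'(y_1)$, and $y_1$ identifies its zero set $Z(F)$ with that of $F$.

For coprime nonzero $m,g\in k[t]$ we define two symbols. The first is a local degree:
$$D(m,g)=\deg_{Z(m)}\widehat{mg}.$$
The second, $R(m,g)$, is the class of the symmetric bilinear form
$$(u,v)\longmapsto\operatorname{res}\frac{uvg}{m}\qquad\text{on }k[t]/(m).$$
Here $\operatorname{res}$ is the coefficient of $t^{-1}$ in the expansion in $k((t^{-1}))$. The form is well defined because $\operatorname{res}$ kills polynomials. The next proof shows that it is nondegenerate.

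**Lemma 4.** *Both $X=D$ and $X=R$ satisfy the following rules in $\mathrm{GW}(k)$.*

(i) *$X(m,g)=0$ if $m$ is constant.*

(ii) *$X(m,g)=X(m,g_1)$ if $g\equiv g_1\pmod m$.*

(iii) *$X(m,g)+X(g,m)=X(mg,1)$.*

(iv) *If $F$ has leading term $ct^N$, then $X(F,1)=\langle c\rangle+\langle-c\rangle+\langle c\rangle+\cdots$, with $N$ terms.*

*Proof for $D$.* Rule (i) holds because $Z(m)$ is empty. Rule (iii) is Lemma 1(a).

For (ii), we need only assume that $g$ and $g_1$ agree at every root of $m$ in $\bar k$. Then $g_s=(1-s)g+sg_1$ never vanishes at a root of $m$. So Lemma 1(b) applies to $\widehat{mg_s}$ with $W=Z(m)\times\mathbb A^1$.

For (iv), suppose $F$ and $F_1$ have the same leading term. Then the whole zero set of $(1-s)\widehat F+s\widehat{F_1}$ is finite over $\mathbb A^1$, so $D(F,1)=D(F_1,1)$. For $N\ge1$, take $F_1=ct^{N-1}(t-1)$. Then
$$D(F,1)=D(t-1,\,ct^{N-1})+D(ct^{N-1},\,t-1)=\langle c\rangle+D(ct^{N-1},-1).$$
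The first equality is (iii). The second uses Lemma 1(c) and the stronger form of (ii) just proved. By definition $D(ct^{N-1},-1)=D(-ct^{N-1},1)$, so (iv) follows by induction on $N$.

*Proof for $R$.* Rules (i) and (ii) are immediate. For (iii), consider the Chinese remainder isomorphism
$$k[t]/(m)\oplus k[t]/(g)\to k[t]/(mg),\qquad(u,w)\mapsto gu+mw.$$
It is an isometry, because
$$\frac{(gu+mw)(gv+mz)}{mg}=\frac{uvg}{m}+\frac{wzm}{g}+uz+wv .$$

For (iv), use the basis $e_i=t^i$, $0\le i<N$. The Gram matrix $\operatorname{res}(t^{i+j}/F)$ has entries $0$ for $i+j<N-1$ and $c^{-1}$ for $i+j=N-1$. So it is invertible. By the isometry above, all our forms are therefore nondegenerate.

We check (iv) for every symmetric matrix of this shape, by induction on $N$. The cases $N=0,1$ are clear. For $N\ge2$, the vectors $e_0,e_{N-1}$ span a nondegenerate plane in which $e_0$ is isotropic. Its orthogonal complement is isometric to $e_0^\perp/ke_0$, whose Gram matrix is the central block of size $N-2$. That block has the same shape.

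It remains to see that the plane has class $\langle c\rangle+\langle-c\rangle$. In fact all nondegenerate isotropic planes have the same class, in every characteristic. Each has a Gram matrix $P_b=\left(\begin{smallmatrix}0&1\\1&b\end{smallmatrix}\right)$. If $b\neq0$ and $u,v,w$ is the standard basis of $P_0\perp\langle b\rangle$, then the basis $u,\ v+w,\ w-bu$ has Gram matrix $P_b\perp\langle b\rangle$. Hence $P_b=P_0$ in $\mathrm{GW}(k)$. ∎

**Proposition 5.** *$D(m,g)=R(m,g)$ for all coprime nonzero $m,g\in k[t]$.*

*Proof.* Put $\delta=D-R$. Rules (iii) and (iv) give $\delta(m,g)=-\delta(g,m)$. We induct on the degree of $m$, the constant case being (i). If $m$ is not constant, let $r$ be the remainder of $g$ on division by $m$. It is nonzero, coprime to $m$, and of smaller degree than $m$. By (ii) and induction,
$$\delta(m,g)=\delta(m,r)=-\delta(r,m)=0.\qquad∎$$

## 5. Proof of the theorem

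By Proposition 2, it suffices to show that $\tau\langle a\rangle=\mathrm{Tr}_{L/k}\langle a\rangle$ for all $a\in L^\times$.

Let $m$ be the minimal polynomial of $\theta$, so that $Z(m)=\{p\}$. Choose $h\in k[t]$ with $h(\theta)=a$, and put $g=hm'$. Separability gives $m'(\theta)\neq0$, so $g$ is coprime to $m$.

The Jacobian determinant of $\widehat{mg}$ at $\tilde p$ is $(mg)'(\theta)=a\,m'(\theta)^2$. By Lemma 1(c) over $L$, the local degree of its base change at $\tilde p$ is $\langle a\rangle$. Propositions 2 and 5 now give
$$\tau\langle a\rangle=\deg_p\widehat{mg}=D(m,g)=R(m,g).$$

Let $\theta_1,\dots,\theta_d\in\bar k$ be the roots of $m$, so that $m'/m=\sum_i1/(t-\theta_i)$. For $u,v\in k[t]$ we get
$$\operatorname{res}\frac{uvg}{m}=\sum_i\operatorname{res}\frac{uvh}{t-\theta_i}=\sum_i(uvh)(\theta_i)=\mathrm{Tr}_{L/k}\bigl(a\,u(\theta)v(\theta)\bigr).$$
Thus $R(m,g)=\mathrm{Tr}_{L/k}\langle a\rangle$. Hence $\tau=\mathrm{Tr}_{L/k}$, which proves the theorem. ∎
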